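\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\def\endpf{\hbox{\vrule height1.5ex width.5em}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
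\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Aff}{Aff}

\title{Canonical blow-ups of Grassmannians for two-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an ordinary, Lagrangian or orthogonal Grassmannian of subspaces of $W$. The Chow quotients of $X$ by the simplest $\mathbb G_m$-actions are the spaces of complete collineations, quadrics and skew-forms, whereas quotients by large tori can be very singular. We prove that if a two-dimensional torus acts on $W$ with weights on the boundary of a convex polygon, with arbitrary multiplicities, then the normalized Chow quotient of $X$ and its universal family are toroidal orbifolds. This holds over $\Z$, with $2$ inverted in the Lagrangian case. It extends a theorem of Faltings and Lafforgue from the triangle to all convex polygons and to all three types of Grassmannians. The hypothesis is optimal among tori of all dimensions: for any other set of weights, some thin Schubert cell is singular for suitable multiplicities. As applications, we compactify products of matrices and Schur complements compatibly with the spaces of complete forms, and we construct a crepant toroidal model of the Grassmannian with its positroid divisor.
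\end{abstract}

\noindent{\it Keywords:} Chow quotients, complete quadrics, toroidal compactifications, thin Schubert cells, positroid varieties.

\section{Introduction}

Thaddeus \cite{Th} realized the classical spaces of complete collineations, quadrics and skew-forms as Chow and Hilbert quotients of the ordinary, Lagrangian and orthogonal Grassmannians by $\mathbb G_m$. The universal families of these quotients are blow-ups of the Grassmannians, and they generalize the compactification of the general linear group due to Kausz \cite{Ka}. Their smoothness over $\Z$ was proved by Fang and Wu \cite{FW} in the ordinary case, and by Fang, Massarenti and Wu \cite{FMW} in the two isotropic cases. See \cite{ORCW} for more general $\mathbb G_m$-actions.

It is natural to ask for which larger tori such a picture survives. For maximal tori it does not. By Mn\"ev's theorem, the thin Schubert cells of Grassmannians have arbitrary singularities, and the boundary of the Chow quotient is correspondingly wild \cite{La2,KT}. There are positive results for Grassmannians of $2$-planes \cite{Kap,Fa,La2}. For subspaces of arbitrary dimension, the one positive result we know is the theorem of Lafforgue \cite{La1,La2} and Faltings \cite{Fa} on the torus that scales the summands of $W=W_1\oplus W_2\oplus W_3$. It gives a toroidal compactification of ${\rm PGL}_r^3/{\rm PGL}_r$, that is, of the group law. It has been used to compactify the Lang isogeny and to resolve local models of Shimura varieties.

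The weights in that theorem are the vertices of a triangle. In this paper we show that the property which matters is convex position in a plane, and that it works equally well for the isotropic Grassmannians.
\smallskip

We now fix the setting. Let $T$ be a split torus with character lattice $M$. Let $W=\bigoplus_{a\in A}W_a$ be a free $\Z$-module of finite rank with a $T$-action, where $A\subset M$ is the set of weights. Let $X$ be one of
\[
\mathbf G(r,W),\qquad \mathbf{LG}(W),\qquad \mathbf{OG}^+(W).
\]
In the last two cases $W\cong V\oplus V^*$ carries its standard symplectic or quadratic form, and $T$ multiplies the form by a character $c$. We work over the ring $R=\Z$, except that $R=\Z[1/2]$ for $\mathbf{LG}(W)$. We call $A$ {\it convex} if it lies on a line or on the boundary of a convex polygon. There is no condition on the ranks of the $W_a$.

Let $\cO(1)$ be the Pl\"ucker or spinor line bundle, with a $T$-linearization, and embed $X$ in the space of lines $\PP(U)$, where $U=H^0(X,\cO(1))^*=\bigoplus_{m}U_m$. For a polytope $P\subset M_\R$ whose vertices are weights of $U$, put $U_P=\bigoplus_{m\in P}U_m$ and
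\[
\PP^\circ_P=\{[u]\in\PP(U_P)\,:\,u_v\neq0\text{ for every vertex $v$ of $P$}\},\qquad X_P=X\cap\PP^\circ_P .
\]
The scheme $X_P$ is the {\it thin Schubert cell} of points with moment polytope $P$. When $P$ is the convex hull of all weights of $U$, the cell is open, and we write $X^\circ$ for it.

Suppose that $\dim T=\dim P=2$. Let $\mathbf Q$ be the projective toric scheme defined by the secondary fan of the weights of $U_P$. Let $\mathbf F$ be the normalized graph of $\PP(U_P)\dashrightarrow\mathbf Q$. They contain $\PP_P^\circ/T$ and $\PP_P^\circ$ as open subschemes (see \S\ref{charts}). We define
\[
\cM_P=\overline{X_P/T}\subset\mathbf Q,\qquad \cT_P=\overline{X_P}\subset\mathbf F .
\]
Their {\it boundaries} are the complements of $X_P/T$ and $X_P$. For the open cell we write $\cM$ and $\cT$. Over $\mathbb C$, the variety $\mathbf Q$ is the normalized Chow quotient of $\PP(U_P)$ \cite{KSZ}, so $\cM$ is finite and birational over the Chow quotient $X/\!/T$. The morphism $\cT\to X$ is a blow-up, and $\cT\to\cM$ is the universal family.

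A scheme with a boundary is called a {\it toroidal orbifold} if it is covered by open subschemes $H/\TT$ of the following kind. The scheme $H$ is smooth over a toric $R$-scheme, the split torus $\TT$ acts on $H$ with finite stabilizers, and the boundary pulls back to the preimage of the toric boundary. For a regular subdivision $\cS$ of $P$, let $C_\cS$ be the cone of convex functions on $P$ that are affine on each cell. Our main result is the following.

\begin{theorem}\label{main}
Let $\dim T=2$ and let $A$ be convex. For every polygon $P$ with $X_P\neq\emptyset$, the following holds.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $\cM_P$ and $\cT_P$ are toroidal orbifolds. They are flat and projective over $R$ with normal fibers, and their formation commutes with base change to any field. In particular, $\cM_{\mathbb C}$ is the normalization of $X/\!/T$.
\item On orbifold charts, $\cT_P\to\cM_P$ is a smooth base change of a flat toric morphism whose fibers are reduced unions of toric surfaces.
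\item $\cM_P$ is stratified by smooth orbifolds $\cM_P(\cS)$, indexed by regular subdivisions of $P$. A non-empty stratum has pure codimension $\dim C_\cS-3$, and lies in the closure of $\cM_P(\cS')$ for every regular coarsening $\cS'$ of $\cS$.
\item Let $\mathfrak o$ be a complete discrete valuation ring over $R$, with uniformizer $t$ and residue field $\kappa$. Let $\varphi$ be a convex function whose domains of linearity are the cells of $\cS$, integral affine on each. Let $u\in U_P\otimes\kappa$ satisfy $[\sum_{m\in\sigma}u_m]\in X_\sigma$ for every two-dimensional cell $\sigma$. Then $u$ lifts to $\widetilde u\in U_P\otimes\mathfrak o$ such that $[\sum_m t^{\varphi(m)}\widetilde u_m]$ is a point of $X$.
\end{enumerate}
\end{theorem}

Property (D) says that every broken orbit in $X$ which is a limit of orbits in $\PP(U_P)$ is a limit of orbits in $X$. One cannot replace ``toroidal orbifold'' by ``smooth scheme'' in (A). Already for $X=\PP(W)$, the quotient is the toric variety of a secondary polytope, which is usually singular.

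The next theorem shows that convexity is exactly the right hypothesis.

\begin{theorem}\label{sharp}
Fix one of the three types of Grassmannians and an algebraically closed field over $R$. Let $T$ be a torus of any dimension, and let $A\subset M$ be finite and non-empty, with $A=c-A$ in the isotropic types. The following are equivalent.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $A$ is convex.
\item For every $W$ with set of weights $A$, and every Grassmannian $X$ of $W$ of the given type, all thin Schubert cells of $X$ are smooth.
\end{enumerate}
\end{theorem}

The spaces of complete forms reappear on the edges of the moment polygon. For a unimodular triangle, part (A) below is the situation of Faltings and Lafforgue. Part (B) is its counterpart for the spaces studied in \cite{FMW}.

\begin{corollary}\label{forms}
Over an algebraically closed field, of characteristic not $2$ in the symmetric case, the following varieties have projective compactifications that are toroidal orbifolds, with the stated properties.
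\begin{enumerate}[label={\rm(\Alph*)}]
\item The variety $\{(g_1,\dots,g_n)\in{\rm GL}_r^n:g_n\cdots g_1=1\}$, $n\geq3$. Each $[g_i]$ extends to a morphism to the space of complete collineations.
\item The variety of symmetric block matrices $S=(S_{ij})_{1\le i,j\le2}$ with $S_{11}$, $S_{22}$ and $S$ invertible. The four classes
\[
[S_{11}],\quad [S_{22}],\quad [S_{11}-S_{12}S_{22}^{-1}S_{21}],\quad [S_{22}-S_{21}S_{11}^{-1}S_{12}]
\]
extend to morphisms to spaces of complete quadrics. The same holds for alternating matrices with diagonal blocks of even size, and spaces of complete skew-forms.
\end{enumerate}
\end{corollary}

At the other extreme, suppose that all multiplicities are one. Let $X=\mathbf G(r,n)$ with $0<r<n$, and let the weights $a_1,\dots,a_n$ be the vertices of a convex $n$-gon in cyclic order. Then $X^\circ$ is the complement of the {\it positroid divisor} $D_X$, the union of the zero loci of the $n$ cyclically consecutive Pl\"ucker coordinates. This divisor is anticanonical, and in general it is far from having normal crossings.

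\begin{theorem}\label{cy}
In this situation, over a field of characteristic zero, let $D$ be the reduced boundary of $\cT$ and let $\rho:\cT\to X$ be the blow-up. Then
\[
K_{\cT}+D=\rho^*(K_X+D_X)\sim0 .
\]
Thus $(\cT,D)$ is a log Calabi--Yau compactification of the open positroid variety by a toroidal orbifold.
\end{theorem}

The proofs run as follows. We identify charts of $\cM_P$ with spaces of equivariant maps from degenerating toric surfaces to $X$. This point of view, and the toric families we use, come from \cite{KSZ,Al,AB,La2}. The idea of proving smoothness through the cohomology of equivariant bundles on such surfaces is due to Faltings and Lafforgue \cite{Fa,La2}. What we add is a vanishing theorem that needs no knowledge of the possible tilings. An equivariant bundle whose weights at the fixed points lie in a half-plane has no invariant $H^2$, and convexity allows us to cover the bundle of isotropy algebras of $X$ by bundles of this kind. The smoothness of the cells $X_P$ in the setting of Theorem \ref{cy} is closely related to the smoothness of open positroid varieties, proved by Knutson, Lam and Speyer \cite{KLS}. We treat only the Chow quotient, and make no claim about the Hilbert quotient.

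The paper is organized as follows. In \S\ref{prelim} we recall the toric families and describe charts of $\mathbf Q$ and $\mathbf F$. In \S\ref{vanishing} we prove the vanishing theorem. In \S\ref{geometry} we deduce Theorem \ref{main} and Corollary \ref{forms}. Theorem \ref{cy} is proved in \S\ref{canonical}, and Theorem \ref{sharp} in \S\ref{nonconvex}.

\section{Preliminaries}\label{prelim}

In this section $\dim T=\dim P=2$. A {\it subdivision} of $P$ is a polygonal subdivision whose vertices are weights of $U$. It is {\it regular} if its two-dimensional cells are the domains of linearity of a convex function. Fix a regular subdivision $\cS$.

\subsection{Toric degenerations}

Let $\Lambda$ be the lattice of continuous functions on $P$ that are integral affine on each cell of $\cS$. It contains the integral affine functions as a saturated sublattice $\Aff$ of rank $3$. The cone $C=C_\cS\subset\Lambda_\R$ has full dimension and lineality space $\Aff_\R$. Its faces are the cones $C_{\cS'}$ of the regular coarsenings $\cS'$ of $\cS$. Put
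\[
\cB=\cB_\cS=\Spec R[C^\vee\cap\Lambda^*].
\]
This is an affine toric scheme of relative dimension $\dim C-3$. We call its closed orbit the origin.

Let $\widehat P\subset M_\R\oplus\R$ be the cone over $P\times\{1\}$, and extend functions on $P$ homogeneously to $\widehat P$. A lattice point $x\in\widehat P$ gives an evaluation ${\rm ev}_x\in\Lambda^*$. By convexity, ${\rm ev}_x+{\rm ev}_y-{\rm ev}_{x+y}\in C^\vee$. Hence
\[
\Gamma=\bigsqcup\nolimits_x\big({\rm ev}_x+C^\vee\cap\Lambda^*\big)
\]
is the monoid of lattice points of the cone generated by $C^\vee$ and the ${\rm ev}_x$. It is graded by the value on the constant function $1$. Write $\theta_x\in R[\Gamma]$ for the monomial of ${\rm ev}_x$, and $\theta_m=\theta_{(m,1)}$ for $m\in P\cap M$. We obtain a toric morphism
\[
\pi:\cY=\cY_\cS=\Proj R[\Gamma]\longrightarrow\cB .
\]
The $\theta_v$, for $v$ a vertex of $\cS$, have no common zero, so $\cO_\cY(1)$ is a line bundle. The torus $\TT$ of $\cY$ has cocharacter lattice $\Lambda/\Z$. It contains $T$, which corresponds to $\Aff/\Z$, and $\TT/T$ is the torus of $\cB$. The relatively open cones of the fan of $\cY$ are
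\begin{equation}\label{fanY}
\{\varphi\in{\rm relint}\,C_{\cS'}:\ \varphi\text{ attains its minimum exactly on }\tau\}/\R,
\end{equation}
where $\cS'$ is a regular coarsening of $\cS$ and $\tau$ is a cell of $\cS'$. Let $\partial\cY\subset\cY$ be the divisor whose ideal $\mathcal I$ is generated by the $\theta_x$ with $x$ in the interior of $\widehat P$.

Over a field, let $Y_\cS$ be the fiber over the origin. Its graded ring has basis $\{\theta_x\}$, with $\theta_x\theta_y=\theta_{x+y}$ if $x$ and $y$ lie over a common cell, and $\theta_x\theta_y=0$ otherwise. It is the reduced union of the toric surfaces $Y_\sigma$ of the two-dimensional cells. The following facts are standard (compare \cite{Al}).

\begin{lemma}\label{toric}
The morphisms $\cY\to\cB$ and $\partial\cY\to\cB$ are flat and projective, and the following holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item Each geometric fiber of $\pi$ is Cohen--Macaulay, and is $T$-equivariantly isomorphic to $Y_{\cS'}$ for a regular coarsening $\cS'$.
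\item After any base change to a ring $B$, the sheaves $\cO$ and $\cO(1)$ have no higher cohomology, $H^0(\cO)=B$, and $H^0(\cO(1))=\bigoplus_{m\in P\cap M}B\theta_m$.
\item The invariant $2$-form of $T$ gives a $T$-equivariant isomorphism $\omega_{\cY/\cB}\cong\mathcal I$, compatible with base change.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{toric}.} Both graded rings are free over $\cO(\cB)$ on a set of the $\theta_x$, which gives flatness. The toric scheme $\cY$ is Cohen--Macaulay, hence so are the fibers. The fiber over the distinguished point of the orbit of $C_{\cS'}$ is $Y_{\cS'}$, and translation by $\TT$ gives (a).

For $B=\cO(\cB)$, part (b) is the usual computation of the cohomology of a globally generated line bundle on a toric scheme whose fan has convex support. The cohomology is free, so it commutes with base change.

Both sheaves in (c) are reflexive of rank one on the normal scheme $\cY$. The invariant form identifies them over the torus of $\cB$, where the fibers are toric surfaces. It also identifies them on the open set where $T$ acts freely. The complement of these two open sets has codimension at least two, which proves (c). Base change holds by flatness and (a). \,\,\,$\endpf$

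\subsection{Charts of the ambient quotient}\label{charts}

Choose a weight basis of $U_P$, indexed by a set $E$, and let $m(e)\in P$ be the weight of $e\in E$. For $w\in\R^E$, let $\varphi_w$ be the largest convex function on $P$ with $\varphi_w(m(e))\leq w_e$ for all $e$. Two vectors lie in the same relatively open cone of the {\it secondary fan} \cite{GKZ} when their functions $\varphi_w$ have the same domains of linearity and the same contact set $\{e:\varphi_w(m(e))=w_e\}$. This is a fan in $\R^E/\Aff_\R$, and it defines $\mathbf Q$. The fan of $\mathbf F$ lies in $\R^E/\R$. Its relatively open cones are obtained by fixing, in addition, the set of $e$ for which $w_e$ is minimal.

Let $\mathbf Q_\cS\subset\mathbf Q$ be the open subscheme given by the subfan with support
\begin{equation}\label{support}
\{w:\ \varphi_w\in C_\cS,\text{ and the contact set has an element over each vertex of }\cS\}.
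\end{equation}
Let $\mathbf F_\cS$ be its preimage in $\mathbf F$. The $\mathbf Q_\cS$ cover $\mathbf Q$. Put
\[
\PP_\cS=\{[u]\in\PP(U_P):u_v\neq0\text{ for every vertex $v$ of }\cS\},
\]
and let $\TT$ act on $\PP_\cS$ by $u_m\mapsto\theta_m(t)^{-1}u_m$. The morphism
\begin{equation}\label{fu}
f:\cY\times\PP_\cS\longrightarrow\PP(U_P),\qquad (y,[u])\longmapsto f_u(y)=\Big[\sum\nolimits_m\theta_m(y)\,u_m\Big]
\end{equation}
is invariant for the diagonal action of $\TT$. It is equivariant for the action of $T$ on the first factor.

\begin{lemma}\label{quot}
The torus $\TT$ acts with finite stabilizers on $\cB\times\PP_\cS$ and on $\cY\times\PP_\cS$, with geometric quotients $\mathbf Q_\cS$ and $\mathbf F_\cS$. The preimages of $\PP_P^\circ/T$ and $\PP^\circ_P$ are $(\TT/T)\times\PP_\cS$ and $\TT\times\PP_\cS$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{quot}.} The cones of the fan of $\PP_\cS$ are the orthants $\R_{\geq0}^J$, where $E\setminus J$ has an element over each vertex of $\cS$. Consider the map
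\[
(\varphi,z)\longmapsto w,\qquad w_e=\varphi(m(e))+z_e .
\]
If $\varphi\in C$ and $z\in\R^J_{>0}$, then $\varphi_w=\varphi$ and the contact set is $E\setminus J$. Conversely, every $w$ in (\ref{support}) arises in this way. So the map sends the cones of $\cB\times\PP_\cS$ bijectively to those of $\mathbf Q_\cS$, and it is injective on each cone.

If $\varphi$ is minimal exactly on $\tau$, then $w$ is minimal exactly on $\{e\notin J:m(e)\in\tau\}$, and this set determines $\tau$. By (\ref{fanY}), the same conclusion therefore holds for $\cY\times\PP_\cS$ and $\mathbf F_\cS$.

In both cases the map of lattices is surjective. Its kernel contains, with finite index, the cocharacters $(\varphi,-\varphi\circ m)$ of $\TT$. Thus each affine toric chart of the target is the spectrum of the $\TT$-invariants of its preimage, and the stabilizers are finite. The cones with $\varphi$ affine give $\PP_P^\circ/T$, and those with $\varphi$ constant give $\PP_P^\circ$. \,\,\,$\endpf$

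\section{A Vanishing Theorem}\label{vanishing}

In this section $\K$ is an algebraically closed field over $R$, and $Y=Y_\cS$ is the surface over $\K$ defined above. Its fixed points correspond to the vertices of $\cS$.

\begin{lemma}\label{half}
Let $\cE$ be a $T$-equivariant vector bundle on $Y$. Suppose that the weights of $\cE$ at all fixed points lie in one closed half-plane bounded by a line through $0$. Then $H^2(Y,\cE)^T=0$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{half}.} By Serre duality and Lemma \ref{toric}(c), it suffices to show that an invariant section $s$ of $\cE^*$ which vanishes on $\partial Y$ is zero.

For a vertex $v$, the affine open set $Y^v=\{\theta_v\neq0\}$ has a ring with basis $z^n$, where $n\in M\cap\cone(P-v)$. Distinct $n$ have distinct weights. The function $z^n$ is non-zero on the component of a cell $\sigma\ni v$ exactly when $n\in\cone(\sigma-v)$. It vanishes on $\partial Y$ exactly when $n$ is in the interior of $\cone(P-v)$.

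The fixed point is the only closed orbit of $Y^v$. Hence an eigenbasis of the fiber of $\cE^*$ at this point lifts to a basis of eigensections on $Y^v$. In this basis each coordinate of $s$ is a multiple of a single $z^n$. Up to one overall sign, the exponents $n$ are weights of $\cE$ at $v$. So there is a linear form $\xi\neq0$ on $M_\R$, independent of $v$, with $\xi(n)\geq0$ for all these exponents.

Suppose that $s\neq0$. Let $Z\subset P$ be the union of the two-dimensional cells on whose components $s$ is non-zero. Choose a vertex $v\in Z$ at which $\xi|_Z$ is maximal. Some coordinate of $s$ on $Y^v$ is a non-zero multiple of $z^n$, where $\xi(n)\geq0$ and $n$ is in the interior of $\cone(P-v)$. For small $\epsilon>0$, the point $p=v+\epsilon n$ is in the interior of $P$. Therefore some two-dimensional cell $\sigma\ni p$ contains a point $q$ with
\[
\xi(q)>\xi(p)\geq\xi(v).
\]
As $\epsilon$ is small, we have $v\in\sigma$ and $n\in\cone(\sigma-v)$. Thus $z^n$ is non-zero on $Y_\sigma$, and $\sigma\subset Z$. This contradicts the choice of $v$. \,\,\,$\endpf$

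\begin{proposition}\label{h1}
If $A$ is convex, then $H^1(Y,f^*T_X)^T=0$ for every $T$-equivariant morphism $f:Y\to X$.
\end{proposition}

\noindent{\bf Proof of Proposition \ref{h1}.} Let $0\to\cF\to W\otimes\cO_Y\to\cQ\to0$ be the pullback of the tautological sequence. In the three cases, $f^*T_X$ is
\[
\Hom(\cF,\cQ),\qquad {\rm Sym}^2\cQ\otimes\chi^{-c},\qquad \textstyle\bigwedge^2\cQ\otimes\chi^{-c},
\]
where $\chi^{-c}$ is the character of weight $-c$. The second formula uses that $2$ is invertible. So there is an equivariant exact sequence
\begin{equation}\label{ker}
0\longrightarrow\mathcal K\longrightarrow\mathfrak g\otimes\cO_Y\longrightarrow f^*T_X\longrightarrow0,
\end{equation}
where $\mathfrak g$ is $\End W$, ${\rm Sym}^2W\otimes\chi^{-c}$ or $\bigwedge^2W\otimes\chi^{-c}$.

In the first case $\mathcal K$ consists of the endomorphisms preserving $\cF$, so it is the sum of $\Hom(W,\cF)$ and $\Hom(\cQ,W)$. In the other two cases $\mathcal K$ is the image of $W\otimes\cF\otimes\chi^{-c}\cong\Hom(W,\cF)$. In all cases $\mathcal K$ is an equivariant quotient of
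\[
\bigoplus\nolimits_{a\in A}\Hom(W_a,\cF)\ \oplus\ \bigoplus\nolimits_{a\in A}\Hom(\cQ,W_a).
\]
At any fixed point, the weights of $\Hom(W_a,\cF)$ lie in $A-a$, and those of $\Hom(\cQ,W_a)$ lie in $a-A$. Since $A$ is convex, each of these sets lies in a closed half-plane bounded by a line through $0$. By Lemma \ref{half}, no summand has invariant $H^2$.

On a surface $H^2$ is right exact, and taking $T$-invariants is exact. Hence $H^2(Y,\mathcal K)^T=0$. As $H^1(Y,\cO_Y)=0$, the proposition follows from (\ref{ker}). \,\,\,$\endpf$

\section{Geometry of the Quotients}\label{geometry}

We assume that $A$ is convex. Let
\[
\cH=\cH_\cS\subset\cB\times\PP_\cS
\]
be the subscheme of pairs $(b,[u])$ such that $f_u:\cY_b\to\PP(U_P)$ factors through $X$. It is closed: substitute (\ref{fu}) into the equations of $X$, and take the coefficients of the $\theta_x$. It is stable under $\TT$.

Over the torus of $\cB$, the open $T$-orbit is schematically dense in $\cY$ after any base change. Since $X$ is $T$-stable, it follows that
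\begin{equation}\label{open}
\TT\times_\cB\cH\xrightarrow{\ \sim\ }\TT\times(X_P\cap\PP_\cS),\qquad (y,[u])\longmapsto(y,f_u(y)).
\end{equation}
In particular $\cH=X_P$ for the trivial subdivision.

\begin{proposition}\label{smooth}
The morphism $\cH\to\cB$ is smooth, with relative tangent bundle $(\pi_*f^*T_X)^T$.
\end{proposition}

\noindent{\bf Proof of Proposition \ref{smooth}.} Let $B'\to B$ be a small extension of Artin local rings over $\cB$, with kernel $J$ and algebraically closed residue field. Let $Y$ be the closed fiber of $\cY_{B'}$. A point of $\cH(B)$ gives an equivariant morphism $f_u:\cY_B\to X$.

We first check that its lifts to $\cH(B')$ are the same as the equivariant lifts $f':\cY_{B'}\to X$ of $f_u$. Since $H^1(Y,\cO)=0$, the isomorphism $f_u^*\cO(1)\cong\cO(1)$ lifts to an isomorphism $f'^*\cO(1)\cong\cO(1)$, unique up to a scalar. The two linearizations differ by a character of $T$. This character is trivial over $B$, hence trivial. So $f'$ is given by an equivariant map
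\[
U^*\longrightarrow H^0(\cY_{B'},\cO(1))=\bigoplus\nolimits_{m\in P\cap M}B'\theta_m,
\]
and $f'=f_{u'}$ for a unique lift $[u']$ of $[u]$.

As $X$ is smooth, the obstruction to lifting $f_u$ lies in $H^1(Y,f_u^*T_X)\otimes J$. It is $T$-invariant, so it vanishes by Lemma \ref{toric}(a) and Proposition \ref{h1}. The lifts then form a torsor under $H^0(Y,f_u^*T_X)\otimes J$ with a compatible action of $T$. Since $T$ is linearly reductive, there is an invariant lift, and the invariant lifts form a torsor under $H^0(Y,f_u^*T_X)^T\otimes J$. \,\,\,$\endpf$
\medskip

\noindent{\bf Proof of Theorem \ref{main}.} By Proposition \ref{smooth}, $\cH$ is smooth over $\cB$, and $\cY\times_\cB\cH$ is smooth over $\cY$. In both schemes the preimage of the open torus is therefore schematically dense. Taking $\TT$-invariants is exact. So by Lemma \ref{quot}, the quotients by $\TT$ are closed subschemes of $\mathbf Q_\cS$ and $\mathbf F_\cS$. By (\ref{open}) and density, they are the closures of $X_P/T$ and $X_P$:
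\begin{equation}\label{local}
\cM_P\cap\mathbf Q_\cS=\cH/\TT,\qquad \cT_P\cap\mathbf F_\cS=(\cY\times_\cB\cH)/\TT .
\end{equation}
Thus $\cM_P$ and $\cT_P$ are toroidal orbifolds. Taking invariants preserves flatness over $R$ and normality, and it commutes with base change. The argument for (\ref{local}) applies equally over any field. This proves (A). Property (B) follows from (\ref{local}) and Lemma \ref{toric}.

Define $\cM_P(\cS)$ as the quotient by $\TT$ of the fiber of $\cH$ over the origin. This fiber is smooth, and if it is non-empty it has pure codimension $\dim C_\cS-3$. By the proof of Lemma \ref{quot}, a point of $\cH$ maps to $\cM_P(\cS')$ exactly when it lies over the orbit of the face $C_{\cS'}$. The origin is in the closure of each orbit, and $\cH\to\cB$ is flat. This proves (C).

In (D), the function $\varphi$ defines a point $y=\varphi(t)$ of $\TT$ over the fraction field of $\mathfrak o$. As $\varphi$ is in the interior of $C$, the point $\pi(y)$ extends to a point of $\cB(\mathfrak o)$ which reduces to the origin. The hypothesis says that $[u]\in\PP_\cS$ and that $f_u$ maps each component of the reduced surface $Y_\cS$ into $X$. Hence $[u]$ is a $\kappa$-point of $\cH$ over the origin. By smoothness it lifts to a point $(\pi(y),[\widetilde u])\in\cH(\mathfrak o)$. Then $f_{\widetilde u}(y)=[\sum t^{\varphi(m)}\widetilde u_m]$ lies in $X$. \,\,\,$\endpf$
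\medskip

\noindent{\bf Proof of Corollary \ref{forms}.} For (A), let $W$ be a sum of $n$ copies of $\K^r$ whose weights are the vertices of a convex $n$-gon, and let $X=\mathbf G(r,W)$. The cell $X^\circ$ consists of the subspaces that project isomorphically to each summand. Such a subspace is determined by the isomorphisms $g_i$ between consecutive summands.

For (B), write $V=V_1\oplus V_2$, and give $V_1,V_2,V_1^*,V_2^*$ the weights $(0,0),(1,0),(1,1),(0,1)$. Regard $S$ as its graph in $\mathbf{LG}(W)$ or $\mathbf{OG}^+(W)$. The blocks $S_{11},S_{12},S_{22}$ have weights $(1,1),(0,1),(-1,1)$. The moment polygon is a rectangle. Its vertex coordinates are $1$ and the determinants, or Pfaffians, of $S_{11}$, $S$ and $S_{22}$. So $X^\circ$ is the variety in the statement.

In both cases we take the compactification $\cT$. Let $\tau$ be an edge of the moment polygon. The intersection $X\cap\PP(U_\tau)$ is $\mathbf G(r,\K^r\oplus\K^r)$, $\mathbf{LG}(V_i\oplus V_i^*)$ or $\mathbf{OG}^+(V_i\oplus V_i^*)$, with the $\mathbb G_m$-action of \cite{Th}. For a point of $X^\circ$, the weight components along $\tau$ are, up to scalars, the minors or Pfaffians of each size of one of the listed matrices.

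For any point of this smaller Grassmannian, the non-zero weight components occur consecutively. This follows from the Laplace expansion in the standard charts; see \cite[Lemmas 2.1 and 2.4]{FMW}. Apply it to the curves of $\cY_b$ that correspond to segments of $\tau$. We find that $u_m\neq0$ on all of $\cH_\cS$, for every weight $m\in\tau$. So $([u_m])_{m\in\tau}$ is a $\TT$-invariant morphism to $\prod_{m\in\tau}\PP(U_m)$. These morphisms descend and glue to a morphism on $\cM$. By density, its image lies in the corresponding space of complete forms. \,\,\,$\endpf$

\begin{example}\rm
In the setting of Theorem \ref{cy}, take a plabic tiling of $P$ in the sense of Oh, Postnikov and Speyer \cite{OPS}. Triangulate its tiles, and suppose that the resulting subdivision $\cS$ is regular. Its $r(n-r)+1$ vertices are labeled by $r$-subsets $I$. The three basis vectors $e_I$ of each triangle span a projective plane contained in $X$. Hence $u=\sum_Ie_I$ satisfies the hypothesis of Theorem \ref{main}(D). By (C), the stratum $\cM(\cS)$ has codimension $r(n-r)-2=\dim\cM$. So each such tiling gives a zero-dimensional stratum of the Chow quotient.
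\end{example}

\section{The Canonical Class}\label{canonical}

\noindent{\bf Proof of Theorem \ref{cy}.} For a general linear form $\xi$, the $r$ largest values $\xi(a_i)$ are taken on a cyclic interval $I_j=\{j,\dots,j+r-1\}$, and every such interval occurs. So the vertices of $P$ correspond to the $I_j$, and $X^\circ=X\setminus D_X$. No three of the $a_i$ are collinear, so an edge of $P$ contains no weights other than its endpoints. Consequently, for every $\cS$, the divisor $\partial\cY$ is a family of cycles of $n$ projective lines.

Fix $\cS$, and denote again by $\pi$ the family $\cY\times_\cB\cH\to\cH$. For a $T$-equivariant coherent sheaf $\cE$ on it that is flat over $\cH$, put
\[
\lambda(\cE)=\det\,(R\pi_*\cE)^T .
\]
By Proposition \ref{h1} and (\ref{ker}), $f^*T_X$ has no invariant higher cohomology on the fibers. Proposition \ref{smooth} then gives
\begin{equation}\label{det}
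\omega_{\cH/\cB}^{-1}\cong\lambda(f^*T_X)\cong\lambda(\End\cF)^{-1}\otimes\bigotimes\nolimits_{j=1}^n\lambda(\Hom(\cF,W_j)),
\end{equation}
where $W_j$ is the line of weight $a_j$. We trivialize the square of each factor.
\smallskip

{\it The factors $\lambda(\Hom(\cF,W_j))$.} On a fiber, the sequence
\[
0\to\Hom(\cQ,W_j)\to\Hom(W,W_j)\otimes\cO\to\Hom(\cF,W_j)\to0
\]
and Lemma \ref{half} show that $\Hom(\cF,W_j)$ has no invariant higher cohomology. So its invariant sections form a vector bundle on $\cH$. The coordinate projection $x_j$ is a section of this bundle. It vanishes on no fiber, because it is non-zero at the fixed point $I_j$.

We claim that the rank is one. It is enough to check this on the toric surface through a point $F\in X^\circ$. Let $s$ be an invariant section, and let $w\in F$ satisfy $x_j(w)=0$. Choose a cocharacter $\xi$ with $\langle\xi,a_i-a_j\rangle>0$ for $i\neq j$. As $t\to0$, the vector $t^{-\langle\xi,a_j\rangle}\xi(t)w$ tends to the zero section of $\cF$. The value of $s$ on it is constant, so $s(w)=0$. Thus $s$ is a multiple of $x_j$, and $x_j$ trivializes $\lambda(\Hom(\cF,W_j))$.
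\smallskip

{\it The factor $\lambda(\End\cF)$.} On the $j$-th line of $\partial\cY$, the bundle $\cF$ is the sum of the constant lines $W_i$, $i\in I_j\cap I_{j+1}$, and a line subbundle of $W_j\oplus W_{j+r}$. The subtorus fixing this line of $\partial\cY$ acts non-trivially on the homomorphisms between that subbundle and each $W_i$, because $a_i,a_j,a_{j+r}$ are not collinear. The homomorphisms between distinct $W_i$ form constant bundles of non-zero weight. Hence the invariant cohomology of $\End\cF$ on this line lies in degree zero, and has the $r$ projectors as a basis. The same holds at the $n$ nodes. The normalization sequence of $\partial\cY$ therefore trivializes $\lambda(\End\cF|_{\partial\cY})$.

By Lemma \ref{toric}(c), duality in relative dimension two, and the self-duality of $\End\cF$, we obtain
\[
\lambda(\End\cF)\cong\lambda(\End\cF\otimes\omega_{\cY/\cB})\cong\lambda(\End\cF)^{-1}.
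\]

By (\ref{det}), we have now constructed a generator $\eta_\cS$ of $\omega_{\cH/\cB}^{\otimes2}$. The construction depends only on the family of $T$-surfaces with its map to $X$, and it commutes with base change. For the trivial subdivision it gives a nowhere vanishing bicanonical form $\eta$ on $X^\circ$. Over $\TT\times_\cB\cH$, the family is the pullback of the family over $X^\circ$ under (\ref{open}). So $\eta_\cS$ agrees there with $\eta$, as a relative form over $\TT$.

Let $\nu$ be the invariant volume form on $\TT$. It has a simple pole along each boundary divisor of $\cY$, and $\cY\times_\cB\cH$ is smooth over $\cY$. Hence $\nu^{\otimes2}\wedge\eta$ has a pole of order exactly two along each boundary divisor of $\cY\times_\cB\cH$.

The torus $\TT$ acts freely off the boundary. At a general point of a boundary divisor, a slice to the action therefore maps to $\cT$ by a cyclic cover branched at most along the boundary. Such a cover preserves generators of the sheaf of logarithmic forms. Therefore ${\rm div}(\eta)=-2D$ on $\cT$. Pushing forward gives ${\rm div}(\eta)=-2D_X$ on $X$, and the theorem follows. \,\,\,$\endpf$

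\section{Non-convex Weights}\label{nonconvex}

We work over an algebraically closed field $\K$. A set that is not convex either is planar with a point in the interior of its convex hull, or contains four affinely independent points. We treat the two cases in turn. The first rests on the classical fact that pairwise meeting lines in $\PP^3$ may be coplanar or concurrent.

\begin{lemma}\label{interior}
If $A$ is planar and $a_0\in A$ lies in the interior of the polygon ${\rm conv}(A)$, then some $\mathbf G(4,W)$ with weights in $A$ has a singular thin Schubert cell.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{interior}.} Choose a minimal set of vectors $b_i=a_i-a_0$, with $a_i\in A$ and $i\in\Z/k$, that positively spans the plane, and order it cyclically. Either $k=3$, or $k=4$ and the vectors point in two pairs of opposite directions. In both cases a linear form is positive on at most two of the $b_i$, and these are then consecutive. Every consecutive pair occurs.

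Give $a_0$ multiplicity $4$ and each other $a_i$ multiplicity $2$. Consider the chart of row spaces of matrices $(I_{4\times4}\,|\,B_1\,|\cdots|\,B_k)$, where $B_i$ is a $4\times2$ matrix. Let $\ell_i\in\bigwedge^2\K^4$ be the product of the columns of $B_i$. Let $\delta_i=\ell_i\wedge\ell_{i+1}$, which is a Pl\"ucker coordinate. Let $P$ be the convex hull of the weights of all the other Pl\"ucker coordinates. A form that is positive on $b_i$ and $b_{i+1}$ shows that the weight of $\delta_i$ is not in $P$. So $X_P$ is open in the scheme
\[
\delta_1=\cdots=\delta_k=0 .
\]

For a general form $\xi$, the maximum of $\xi$ on $P$ is attained by the following minors. Take both columns of the block with the largest $\xi(b_i)$, one column of the other block with $\xi(b_j)>0$ if there is one, and the remaining columns from $I_{4\times4}$. One such minor is non-zero whenever consecutive $\ell_i$ are linearly independent. Hence $X_P$ contains the irreducible family of points with this property for which all $\ell_i$ lie in $\bigwedge^2\K^3$.

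The tangent space at $\ell_i$ to the cone of decomposable bivectors is $\ell_i^\perp$. Therefore $\sum c_i\,d\delta_i=0$ if and only if
\[
c_{i-1}\ell_{i-1}+c_i\ell_{i+1}\in\K\ell_i\quad\text{for all }i .
\]
For general $\ell_i\in\bigwedge^2\K^3$, this forces all $c_i=0$. If the $\ell_i$ lie in a two-dimensional subspace, then $c_i=\det(\ell_i,\ell_{i+1})^{-1}$ is a solution. So the dimension of the tangent space of $X_P$ is not constant on an irreducible subset, and $X_P$ is singular. \,\,\,$\endpf$

\begin{lemma}\label{tetra}
If $A$ contains four affinely independent points, then some $\mathbf G(7,W)$ with weights in $A$ has a singular thin Schubert cell.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{tetra}.} Let $W=W_1\oplus\cdots\oplus W_4$, with $\dim W_i=4$ and affinely independent weights. For $F\in\mathbf G(7,W)$, put $K_i=\ker(F\to W_i)$. The moment polytope of $F$ is affinely identified with the base polytope of the rank function $I\mapsto{\rm rank}(F\to\bigoplus_{i\in I}W_i)$, and each determines the other \cite{Ed}. So the conditions
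\[
\dim K_i=3,\qquad\dim(K_i\cap K_j)=1,\qquad K_i\cap K_j\cap K_l=0\qquad(i,j,l\text{ distinct})
\]
describe the points of one thin Schubert cell. Any family of such configurations in $\K^7$ lifts locally to this cell, by choosing bases of the quotients $\K^7/K_i$.

Let $O_1$ be the open subset where the six lines $K_i\cap K_j$ are independent. Let $O_2$ be the open subset where $\sum K_i=F$. On $O_1$ each $K_i$ is spanned by three of the lines, so $\sum K_i$ has dimension $6$. Thus $O_1\cap O_2=\emptyset$. It suffices to find a point of the cell in both closures, since such a point lies on two irreducible components.

Let $\K^6\subset\K^7$ have a basis $e_{ij}=e_{ji}$, $i\neq j$, and let $e$ be a seventh basis vector. The spaces $K_i=\langle e_{ij}:j\neq i\rangle$ give a point of $O_1$. Take four general planes $N_i$ in $N=\K^3$. Let $p:\K^6\to N$ send $e_{ij}$ to a generator of $N_i\cap N_j$. Then $p(K_i)=N_i$, and $K_i\cap\ker p$ is spanned by a vector $m_i$ whose three coefficients are all non-zero. Any three of the $m_i$ are therefore independent, and form a basis of $\ker p$.

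Split $\K^6=N\oplus\ker p$, and scale the second summand by $t\to0$. The $K_i$ tend to $K_i^0=N_i\oplus\K m_i$, and these spaces satisfy the conditions above. Replacing $m_4$ by $m_4+te$ preserves the conditions, and gives a point of $O_2$ for $t\neq0$. So $(K_i^0)$ is the required point. \,\,\,$\endpf$
\medskip

\noindent{\bf Proof of Theorem \ref{sharp}.} Suppose that $A$ is convex. After twisting $W$ by a character, the action factors through a torus of dimension at most two, so we may assume that $\dim T=2$. If $\dim P=2$, then $X_P$ is smooth by Proposition \ref{smooth} for the trivial subdivision. If $\dim P\leq1$, the same deformation argument applies, with $\cY$ replaced by the toric variety of $P$, which is $\PP^1$ or a point. In that case $H^1(f^*T_X)=0$, because $T_X$ is globally generated. Hence (A) implies (B).

For the converse, we first note that the scheme structure of a thin Schubert cell is intrinsic. Let $x\in X_P$. For each vertex $v$, choose a coordinate $z_v$ of weight $v$ that is non-zero at $x$. Near $x$, the ideal of $X_P$ is generated by the eigenfunctions on the affine sets $\{z_v\neq0\}$ whose weights lie outside $\cone(P-v)$. Indeed, $P$ is the intersection of the cones $v+\cone(P-v)$, and a monomial of weight outside $\cone(P-v)$ has a factor with the same property. In particular, the cells do not change under a linear or Veronese re-embedding.

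Now let $X'\subset X$ be a component of the fixed scheme of a $\mathbb G_m$-action that commutes with $T$. The cells of $X'$ are open in the fixed schemes of the cells of $X$. The fixed scheme of a torus acting on a smooth scheme is smooth. So if $X'$ has a singular cell, then so does $X$.

Suppose that $A$ is not convex. By Lemmas \ref{interior} and \ref{tetra}, some $\mathbf G(r,V')$ with weights in $A$ has a singular cell. Choose $V=V'\oplus V''$ with set of weights exactly $A$, and with $\dim V\equiv r\bmod2$. Scaling $V''$ exhibits $\mathbf G(r,V')$ as a fixed component of $\mathbf G(r,V)$. This settles the ordinary type.

In the isotropic types, take $W=V\oplus(V^*\otimes\chi^c)$, whose set of weights is again $A$. The map $F\mapsto F\oplus F^\perp$ identifies $\mathbf G(r,V)$ with a fixed component of $\mathbf{LG}(W)$ or $\mathbf{OG}^+(W)$, for the action that scales $V^*$. So (B) fails in these types as well. \,\,\,$\endpf$

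\end{document}
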